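# Flags of Scrolls and the Defining Equations of General Rees Algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $I$ be the height two ideal of $R=k[x,y]$, $\operatorname{char}k=0$, presented by a general $m\times(m-1)$ matrix with arbitrary column degrees $d_1\le\dots\le d_{m-1}$. Let $\mathcal A$ be the defining ideal of the Rees algebra $R[It]$. We give a closed formula for the dimension of $\mathcal A$ in bidegree $(u,s)$. It holds for all column degrees once $u$ exceeds an explicit constant depending only on $m$ and $s$, and for all $u$ once $d_1$ exceeds that constant. When $d_1$ is large compared with $m$ and $s$, we obtain the graded Betti numbers of $I^s$ and the bidegrees of all minimal generators of $\mathcal A$ of $T$-degree $s$. With no hypothesis on the degrees, we determine every shift in the resolution of $I^s$ to within $s$. The proof filters $\mathcal A$ by the ideals of a flag of scrolls. A theorem of Grauert–Mülich type gives an approximate answer, and a degeneration to Sylvester forms makes it exact.

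## Introduction.

Let $I=(\delta_1,\dots,\delta_m)$ be a height two ideal of $R=k[x,y]$, minimally generated by forms of degree $d$. Its Rees algebra $R[It]$ is the quotient of $S=R[T_1,\dots,T_m]$ by the *defining ideal* $\mathcal A$. Geometrically, $\mathcal A$ is the ideal of the graph of the map $\mathbb P^1\to\mathbb P^{m-1}$ given by the $\delta_i$; in geometric modeling it is called the moving curve ideal. The part of $\mathcal A$ that is linear in the $T_i$ is given by the Hilbert–Burch matrix $\varphi$ of $I$. One would like to read the rest of $\mathcal A$, and with it the resolutions of the powers of $I$, from the column degrees $d_1\le\dots\le d_{m-1}$ of $\varphi$.

This has been done when all columns but one have very small degree. The column degrees $(1,n)$ are treated in [4, 8], and $(2,n)$ in [2, 3, 10]. Kustin, Polini, and Ulrich [9] settled the case $(1,\dots,1,n)$ by viewing the Rees algebra as a divisor on a rational normal scroll. For arbitrary column degrees, Madsen [12] extended their method by adding the columns one at a time, and found the minimal generators of $x$-degree at least $d_{m-2}$. Below this degree the intermediate scrolls fail to be projectively normal and the method stops. At the other end, the Hilbert function of $\mathcal A$ in $x$-degree zero is known for general forms, by the maximal rank theorem for rational curves [1, 7]. In that case the column degrees differ by at most one.

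The column degrees do not determine the answer for every ideal [10]. They do determine it for the general ideal with those degrees, and we compute this answer. We attach to the $i$-th column two elementary piecewise linear functions $\chi_i$ and $\gamma_i$, and we prove that

$$\dim_k\mathcal A_{(u,s)}=\max_{1\le i\le m-1}\{\chi_1(u)+\dots+\chi_{i-1}(u)+\gamma_i(u)\}$$

unless one of $d_1,\dots,d_{m-2}$ lies strictly between $u+1$ and $C=2s^2\binom{s+m-1}{s}^2$ (Theorem 1.3). Thus the threshold $d_{m-2}$ of [12] is replaced by one that does not depend on the column degrees. The number of nonlinear columns is arbitrary, and so are the ratios of their degrees. We deduce the resolution of $I^s$ (Corollary 6.1) and the number of minimal generators of $\mathcal A$ in each bidegree $(u,s)$ (Theorem 6.2), when the column degrees are large in terms of $m$ and $s$.

The formula says that the connecting maps in Madsen's filtration have maximal rank. We prove this in two steps.

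First we differentiate an equation with respect to the coefficients of $\varphi$. Each derivative costs one unit of $x$-degree, and $s$ derivatives produce a subbundle stable under a Borel algebra. This locates all shifts to within $s$ (Theorem 3.2). The argument is modeled on the Grauert–Mülich theorems for rational curves in [11, 13], whose error terms depend on the rank of the bundle. Differentiation along a parameter space is also the method of [5].

Second, we degenerate two columns so that, near each of many points, the equations become Sylvester forms like those of the almost linear case. Each point supplies one free parameter that moves a single equation, and these parameters remove the error left by the first step. The idea of gaining conditions one at a time from a degeneration goes back to [6].

We do not solve the whole problem. The matrix $\varphi$ is general and the characteristic is zero. For each $s$, up to $2s(m-1)$ values of $u$, all less than $C$, may escape both parts of Theorem 1.3. The bidegrees of the implicit equations of the curve are usually among them, and there the formula can fail (Example 6.4).

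Section one states the formula and translates it into a statement about bundles on $\mathbb P^1$. Section two estimates the degrees of Borel-stable subbundles, and Section three contains the approximate result. The degeneration is constructed in Section four and applied in Section five. Resolutions and minimal generators are in Section six.

**Convention.** The field $k$ is algebraically closed of characteristic zero. In $S$, the variables $x,y$ have bidegree $(1,0)$ and the $T_i$ have bidegree $(0,1)$.

**Notation.** The *twists* of a bundle $\bigoplus\mathcal O(-t_j)$ on $\mathbb P^1$ are the integers $t_j$. The bundle is *balanced* if its twists differ by at most one. We write $b^+=\max\{b,0\}$.

## 1. Rees algebras and flags of scrolls.

In this section we state the main result, Theorem 1.3, and set up the bundles used in its proof.

**Data 1.1.** Let $m\ge3$ and $1\le d_1\le\dots\le d_{m-1}$, and put $d=\sum d_i$. Let $\varphi$ be a general $m\times(m-1)$ matrix whose $i$-th column consists of forms of degree $d_i$ in $R$. Let $I=I_{m-1}(\varphi)$, and let $\mathcal A\subset S$ be the defining ideal of $R[It]$. Fix $s\ge1$ and put
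$$\rho=\binom{s+m-1}{s},\qquad C=2s^2\rho^2 .$$

**Definition 1.2.** For $1\le i\le m-1$, write $d_1+\dots+d_{i-1}=\sigma_1+\dots+\sigma_{m-i+1}$ with integers $\sigma_j$ that differ by at most one. Let $B_i$ be the multiset
$$B_i=\Big\{d_i-\sum_j\alpha_j\sigma_j\ \Big|\ \alpha\in\mathbb N^{m-i+1},\ \sum_j\alpha_j=s-1\Big\}.$$
It has $\rho_i=\binom{s+m-i-1}{s-1}$ elements, and $\sum_i\rho_i=\rho-1$. Put
$$\chi_i(u)=\sum_{b\in B_i}(u+1-b),\qquad \gamma_i(u)=\sum_{b\in B_i}(u+1-b)^+,$$
$$E(u,s)=\max_{1\le i\le m-1}\{\chi_1(u)+\dots+\chi_{i-1}(u)+\gamma_i(u)\}.$$
The *polygon* of the data is the lower convex hull of the points
$$\Big(\sum_{j\le i}\rho_j,\ \sum_{j\le i}\sum_{b\in B_j}b\Big),\qquad 0\le i\le m-1 .$$

**Theorem 1.3.** *Adopt Data 1.1 and let $u\ge0$. Then $\dim_k\mathcal A_{(u,s)}=E(u,s)$ under either of the following hypotheses.*

*(a) None of $d_1,\dots,d_{m-2}$ lies in the open interval $(u+1,C)$.*

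*(b) $|u+1-\mu|\ge s$ for every slope $\mu$ of the polygon.*

Part (b) is proved in Section 3 and part (a) in Section 5.

Let $V$ be the span of the $T_i$, and let $\mathcal V=V\otimes\mathcal O_{\mathbb P^1}$. Let $e=(e_1,\dots,e_{m-1})$ be a sequence of positive integers, not necessarily increasing. A *flag of type $e$* is a chain of subbundles
$$0=\mathcal F_0\subset\mathcal F_1\subset\dots\subset\mathcal F_m=\mathcal V,\qquad \mathcal F_i/\mathcal F_{i-1}\cong\mathcal O(-e_i),$$
where $e_m=-(e_1+\dots+e_{m-1})$. Put $\mathcal E_i=\mathcal V/\mathcal F_i$. The $\mathbb P(\mathcal E_i)$ form a flag of scrolls in $\mathbb P^1\times\mathbb P^{m-1}$. Let $\mathcal T$ be the quotient of $\mathcal End(\mathcal V)$ by the endomorphisms that preserve the flag.

**Observation 1.4.** *(a) The flags of type $e$ form a smooth irreducible variety $X(e)$ with tangent space $H^0(\mathcal T)$.*

*(b) If $e=(d_1,\dots,d_{m-1})$, then every flag is spanned by the successive columns of a Hilbert–Burch matrix.*

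*(c) For a general flag, each $\mathcal E_i$ is balanced.*

*Proof.* (a) A flag is a morphism from $\mathbb P^1$ to the flag variety of $V$, and $\mathcal T$ is the pullback of the tangent bundle. It is globally generated, so the space of morphisms is smooth with tangent space $H^0(\mathcal T)$. Given $\mathcal F_{i-1}$, a choice of $\mathcal F_i$ is a nowhere vanishing section of $\mathcal E_{i-1}(e_i)$, up to a scalar. This bundle is globally generated of rank at least two. Hence $X(e)$ is a tower of open subsets of projective bundles, with nonempty fibers.

(b) These sections lift to $\mathcal V(d_i)$ because $H^1(\mathcal F_{i-1}(d_i))=0$.

(c) If $\mathcal E_{i-1}$ is balanced, then its quotient $\mathcal E_i$ satisfies $\operatorname{Ext}^1(\mathcal E_{i-1},\mathcal E_i)=0$. So the Kodaira–Spencer map $\operatorname{Hom}(\mathcal O(-e_i),\mathcal E_i)\to\operatorname{Ext}^1(\mathcal E_i,\mathcal E_i)$ is onto, and the general $\mathcal E_i$ is balanced. ∎

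For any flag, put
$$\mathcal M_i=\mathcal F_i\cdot\operatorname{Sym}^{s-1}\mathcal V=\ker(\operatorname{Sym}^s\mathcal V\to\operatorname{Sym}^s\mathcal E_i),$$
$$\mathcal G_i=\mathcal M_i/\mathcal M_{i-1}\cong(\operatorname{Sym}^{s-1}\mathcal E_{i-1})(-e_i).$$
The flag of $\varphi$ is a general flag of type $(d_1,\dots,d_{m-1})$. For this flag,
$$\mathcal A_{(u,s)}=H^0(\mathcal M_{m-1}(u)),$$
and the twists of $\mathcal G_i$ are the elements of $B_i$. Thus $\chi_i(u)=\chi(\mathcal G_i(u))$ and $\gamma_i(u)=h^0(\mathcal G_i(u))$.

An exact sequence $0\to\mathcal W'\to\mathcal W\to\mathcal W''\to0$ of bundles gives
$$h^0(\mathcal W)\ge\max\{h^0(\mathcal W'),\ \chi(\mathcal W')+h^0(\mathcal W'')\}.\tag{1.5}$$
Hence $\dim_k\mathcal A_{(u,s)}\ge E(u,s)$ in every bidegree. By semicontinuity, this inequality holds for every height two ideal with the given column degrees.

## 2. Borel-stable subbundles.

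The result of this section is Proposition 2.3. Fix a flag of type $e$, defined over any field containing $k$. Let $L$ be the function field of $\mathbb P^1$ over that field. Choose a basis $v_1,\dots,v_m$ of $V_L$ adapted to the flag, and let $\mathfrak b\subset\operatorname{End}_L(V_L)$ be the stabilizer of the flag. It acts on $\operatorname{Sym}V_L$ by derivations. A subspace of $\operatorname{Sym}^sV_L$ is $\mathfrak b$-stable exactly when it is spanned by a set of monomials that is closed under replacing a factor $v_j$ by $v_i$ with $i<j$.

**Lemma 2.1.** *Let $U\subset\operatorname{Sym}^sV_L$ be $\mathfrak b$-stable. Let $\mathcal U_i\subset\mathcal G_i$ be the subbundle induced by $U$, and put $\theta_i=\operatorname{rank}\mathcal U_i/\rho_i$.*

*(a) $\theta_1\ge\theta_2\ge\dots\ge\theta_{m-1}$.*

*(b) If $0<\theta_i<1$, then $\deg\mathcal U_i\le\theta_i\deg\mathcal G_i-e_i$.*

*Proof.* Let $\Omega_i$ be the set of monomials $w$ of degree $s-1$ in $v_i,\dots,v_m$ with $v_iw\in U$. Then $|\Omega_i|=\theta_i\rho_i$. Let $A_j$ be the sum of the exponents of $v_j$ over $\Omega_i$.

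Group the monomials into strings whose members differ only in the exponents of $v_j$ and $v_{j+1}$. The set $\Omega_i$ meets each string in an initial segment. Therefore $A_j\ge A_{j+1}$, with equality only if $\Omega_i$ is a union of strings. So $A_i\ge\dots\ge A_m$, and $A_i>A_m$ if $0<\theta_i<1$.

(a) Suppose $v_{i+1}$ has exponent $b$ in $w\in\Omega_{i+1}$. Then $\Omega_i$ contains $w(v_i/v_{i+1})^r$ for $0\le r\le b$. By the inequalities above, applied to $\Omega_{i+1}$, the average of $b$ is at least $(s-1)/(m-i)$. Hence
$$|\Omega_i|\ge\Big(1+\frac{s-1}{m-i}\Big)|\Omega_{i+1}|=\frac{\rho_i}{\rho_{i+1}}|\Omega_{i+1}|.$$

(b) In any local frame adapted to the flag, the monomials $v_iw$ form a basis of $\mathcal U_i$, and the transition matrices are triangular. So $\deg\mathcal U_i=-|\Omega_i|e_i-\sum_jA_je_j$. Let $\bar e$ be the mean of $e_i,\dots,e_m$, and note that $\bar e\le0$. Then
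$$\theta_i\deg\mathcal G_i-\deg\mathcal U_i=\sum_{j=i}^mA_j(e_j-\bar e)=\sum_{j=i}^{m-1}(A_j-A_{j+1})\sum_{l=i}^j(e_l-\bar e)\ge(A_i-A_m)e_i.\qquad∎$$

**Definition 2.2.** Let $n\le m-1$, and let $\mathcal N\subset\mathcal M_n$ be a subsheaf of full rank. Put $\mathcal N_i=\mathcal N\cap\mathcal M_i$. We say that $\mathcal N$ is *close* to $\mathcal M_n$ if, for each $i\le n$, there is an effective divisor $D_i$ such that $\mathcal N_i/\mathcal N_{i-1}$ is a subsheaf of $\mathcal G_i(-D_i)$ of colength at most $e_i$. For $i<j\le n$, let $\mu(i,j)$ be the mean twist of $\mathcal N_j/\mathcal N_i$, and put
$$\mu^*(i,j)=\max_{i\le l<j}\mu(l,j).$$

**Proposition 2.3.** *Suppose that $\mathcal N$ is close to $\mathcal M_n$, and that $\mu(i,l)\ge\mu(i,j)$ for $i<l\le j$. Then every nonzero subbundle $\mathcal U$ of $\mathcal N_j/\mathcal N_i$ with $\mathfrak b$-stable generic stalk has mean twist at least $\mu(i,j)$.*

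*Proof.* Put $\mu=\mu(i,j)$ and $w_l=-\deg(\mathcal N_l/\mathcal N_{l-1})$. Apply Lemma 2.1 to the preimage of the generic stalk of $\mathcal U$ in $\operatorname{Sym}^sV_L$.

The subsheaf of $\mathcal N_l/\mathcal N_{l-1}$ induced by $\mathcal U$ has degree at most $-\theta_lw_l$. This is clear if $\theta_l$ is $0$ or $1$. Otherwise its degree is at most $\theta_l\deg\mathcal G_l(-D_l)-e_l$, and closeness gives the claim. Therefore
$$-\deg\mathcal U-\mu\operatorname{rank}\mathcal U\ge\sum_{l=i+1}^j\theta_l(w_l-\mu\rho_l)=\sum_{t=i+1}^{j-1}(\theta_t-\theta_{t+1})\sum_{l=i+1}^t(w_l-\mu\rho_l)\ge0.\qquad∎$$

## 3. A bound for the twists.

The main result of this section is Theorem 3.2. We prove it for a class of sheaves large enough to contain those that arise in Section 4.

**Data 3.1.** Fix distinct points $p_1,\dots,p_N$ of $\mathbb P^1$, where $N\ge0$. Let $(\mathcal F_\bullet,a_1,\dots,a_N)$ be a general point of $Y=X(e)\times V^N$. Let $\mathcal L\subset\mathcal V$ be the sheaf of sections whose value at each $p_j$ is a multiple of $a_j$. A subsheaf of $\operatorname{Sym}^s\mathcal V$ is *admissible* if it is a sum of sheaves
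$$(\mathcal H_1\cdots\mathcal H_s)(-D).$$
Here each $\mathcal H_t$ is one of $\mathcal F_1,\dots,\mathcal F_m,\mathcal L$, and $D$ is an effective divisor that does not depend on the point of $Y$.

**Theorem 3.2.** *Adopt Data 3.1. Let $\mathcal N$ be admissible and close to $\mathcal M_n$, and suppose that $\mu(i,l)\ge\mu(i,j)$ for $i<l\le j$. Then every twist $t$ of $\mathcal N_j/\mathcal N_i$ satisfies $|t-\mu(i,j)|\le s$.*

*Proof.* We work at the generic point of $Y$. Let $K=k(Y)$ and $L=K(\mathbb P^1)$. A derivation of $K$ acts on $S\otimes_kK$ through the coefficients. So the local sections of
$$\mathcal D=\operatorname{Der}_k(K)\otimes_K\mathcal O=\big(H^0(\mathcal T)\oplus V_K^N\big)\otimes_K\mathcal O$$
act as derivations on $\operatorname{Sym}\mathcal V$. Those that preserve the flag form the kernel $\mathcal D_0$ of the Kodaira–Spencer map $\mathcal D\to\mathcal T$. This map is evaluation on the first summand and zero on the second. The kernel $\mathcal K$ of $H^0(\mathcal T)\otimes\mathcal O\to\mathcal T$ has no cohomology, so it is a sum of copies of $\mathcal O(-1)$.

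We use two kinds of operators.

*Operators of degree one.* These are the global sections of $\mathcal K(1)$, together with the operators $z_\nu\partial$, where $\partial$ lies in the $\nu$-th copy of $V_K$ and $z_\nu\in R_1$ vanishes at $p_\nu$. They span the generic stalk of $\mathcal D_0$. Each of them carries $\mathcal F_l$, $\mathcal L$, and $\mathcal O(-D)$ into their twists by $\mathcal O(1)$. For $\mathcal L$, this holds because $\mathcal K$ kills every $a_\nu$, while $z_\nu\partial$ kills the other marked vectors and has image in $z_\nu\mathcal V$.

*Operators of degree zero.* The group $\operatorname{GL}(V)$ acts on $Y$, and the universal sheaves $\mathcal F_l$ and $\mathcal L$ are equivariant. So for each $\xi\in\operatorname{End}_k(V)$ there is $\xi_Y\in\operatorname{Der}_k(K)$ such that $\xi+\xi_Y$ preserves $\mathcal F_l$, $\mathcal L$, and $\mathcal O(-D)$.

Let $\mathcal W$ be $\mathcal N_j/\mathcal N_i$ or its dual. By the Leibniz rule, both kinds of operators act on $\mathcal W$. They also act on each subbundle of $\mathcal W$ with $\mathfrak b$-stable generic stalk. Indeed, a derivation that preserves the flag preserves the monomial subspaces described in Section 2, and hence also their annihilators.

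Suppose $H^0(\mathcal W(u))\ne0$. Let $U$ be the $\mathfrak b$-submodule of the generic stalk generated by these sections, and let $\mathcal U$ be the corresponding subbundle. For $r\ge0$, let $U_r\subset U$ be the $L$-span of $H^0(\mathcal U(u+r))$. We claim that
$$\mathfrak b\,U_r\subset U_{r+1}.$$
Write $\xi\in\mathfrak b$ as $\sum c_\nu\xi_\nu$, with $c_\nu\in L$ and $\xi_\nu\in\operatorname{End}_k(V)$, and put $\eta=\sum c_\nu(\xi_\nu)_Y$. Let $F\in H^0(\mathcal U(u+r))$. The operator $\xi+\eta$ is an $L$-linear combination of operators of degree zero, so $(\xi+\eta)F\in U_r$. Both $\xi+\eta$ and $\xi$ preserve the flag, so $\eta$ does too. Thus $\eta$ is an $L$-linear combination of operators of degree one, and $\eta F\in U_{r+1}$. Hence $\xi F\in U_{r+1}$. The claim follows because $\xi$ is $L$-linear.

Next, on $V_L^{\otimes s}$ every product of elements of $\mathfrak b$ acts as a linear combination of products of at most $s$ elements. To see this, note that $\mathfrak b$ is an associative algebra, so all such products lie in the algebra of symmetric tensors in $\mathfrak b^{\otimes s}$. That algebra is spanned by the symmetrizations of the tensors $\xi_1\otimes\dots\otimes\xi_r\otimes1\otimes\dots\otimes1$ with $r\le s$. Up to a nonzero scalar, such a symmetrization is the composite of the actions of $\xi_1,\dots,\xi_r$, plus terms with smaller $r$.

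The same statement then holds for subquotients and duals, and so $U_s=U$. Thus $\mathcal U(u+s)$ is generically generated by its sections, and the mean twist of $\mathcal U$ is at most $u+s$. By Proposition 2.3, whose conclusion passes to the dual by taking annihilators, the mean twist of $\mathcal W$ is at most $u+s$. Take $u$ to be the smallest twist of $\mathcal W$. The two choices of $\mathcal W$ give the two inequalities. ∎

**Corollary 3.3.** *Let $\mathcal N$ be admissible and close to $\mathcal M_n$, and let $i<j\le n$.*

*(a) If $u<\mu^*(i,j)-s$, then every section of $(\mathcal N_j/\mathcal N_i)(u)$ lies in $(\mathcal N_{j-1}/\mathcal N_i)(u)$.*

*(b) If $u+1\ge\mu^*(i,j)+s$, then $H^1((\mathcal N_j/\mathcal N_i)(u))=0$.*

*Proof.* Form the lower convex hull of the points $(\operatorname{rank}\mathcal N_l,-\deg\mathcal N_l)$, for $i\le l\le j$. Theorem 3.2 applies to the subquotient belonging to each edge. The last edge has the largest slope, and this slope is $\mu^*(i,j)$. In (a), the last subquotient has no sections in degree $u$. In (b), no subquotient has first cohomology in degree $u$. ∎

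**Corollary 3.4.** *Adopt Data 1.1, and write $\bigoplus_u\mathcal A_{(u,s)}=\bigoplus_{j=1}^{\rho-1}R(-t_j)$ with $t_1\le\dots\le t_{\rho-1}$. Then $t_j$ differs by at most $s$ from the slope of the polygon over $[j-1,j]$. Moreover, Theorem 1.3(b) holds.*

*Proof.* Take $\mathcal N=\mathcal M_{m-1}$, and suppose that the edge over $[j-1,j]$ has slope $\mu$ and belongs to $\mathcal M_l/\mathcal M_i$. By Theorem 3.2, all twists of $\mathcal M_l$ are at most $\mu+s$, and all twists of $\mathcal N/\mathcal M_i$ are at least $\mu-s$. This gives the first assertion.

Under the hypothesis of Theorem 1.3(b), let $q$ be the vertex at which the slopes pass $u+1$. Then $H^1(\mathcal M_q(u))=0$ and $H^0((\mathcal N/\mathcal M_q)(u))=0$. So $h^0(\mathcal N(u))=\chi_1(u)+\dots+\chi_q(u)\le E(u,s)$. The reverse inequality is (1.5). ∎

## 4. Degeneration to Sylvester forms.

The induction in Section 5 requires that the last column be allowed a fixed common factor. Let $1\le n\le m-1$, and let $Z$ be an effective divisor with $\deg Z<d_n$. For a general flag whose type begins with $d_1,\dots,d_{n-1},d_n-\deg Z$, put
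$$\mathcal N(n,Z)=\mathcal M_{n-1}+\mathcal M_n(-Z).$$
This sheaf is admissible and close to $\mathcal M_n$. Its successive quotients have twists $B_1,\dots,B_n$. In Proposition 4.3 we exhibit a family of its specializations.

**Data 4.1.** Assume $s\ge2$, $2\le n\le m-1$, and $d_{n-1}\ge C$. Put $c=s-1$ and $N=2s\rho$, so that $C=sN\rho$. Assume $\deg Z\le N$. Let $P=p_1+\dots+p_N$ be a general divisor, and adopt Data 3.1 for the type $e$ with
$$e_{n-1}=d_{n-1}-N,\qquad e_n=d_n-\deg Z-cN,\qquad e_i=d_i\ \text{ otherwise}.$$
With $\mathcal J=\mathcal F_{n-1}+\mathcal L$, define admissible sheaves
$$\begin{aligned}
\mathcal S&=\mathcal M_{n-2}+\mathcal M_{n-1}(-P),\\
\mathcal N^-&=\mathcal S+(\mathcal F_n\mathcal J^{c-1}\mathcal V)(-Z-P),\\
\mathcal N^+&=\mathcal N^-+(\mathcal F_n\mathcal J^{c}+\mathcal F_{n-1}\mathcal J^{c-1}\mathcal V)(-Z).
\end{aligned}$$
Notice that $\mathcal S=\mathcal N(n-1,P)$.

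**Lemma 4.2.** *Adopt Data 4.1.*

*(a) $\mathcal N^+/\mathcal N^-$ is a direct sum of vector spaces $W_j$ supported at the points $p_j$.*

*(b) $\mathcal N^-_{n-1}=\mathcal S$, and $\mathcal S$ has colength at least $N$ in $\mathcal N^+_{n-1}$.*

*(c) The bundle $\mathcal Q=\mathcal N^+/\mathcal N^+_{n-1}$ has twists $B_n$, and $\mathcal N^-/\mathcal S$ has colength $N$ in $\mathcal Q$.*

*(d) Both $\mathcal N^-$ and $\mathcal N^+$ are close to $\mathcal M_n$.*

*Proof.* Work modulo $\mathcal M_{n-2}$, that is, in $\operatorname{Sym}\mathcal E$ with $\mathcal E=\mathcal E_{n-2}$. Away from $P$, both $\mathcal N^\pm$ equal $\mathcal M_{n-1}+\mathcal M_n(-Z)$.

At $p_j$, choose a local parameter $z$ and a frame $g,h,a,\dots$ of $\mathcal E$ as follows: $g$ spans $\mathcal F_{n-1}$, the pair $g,h$ spans $\mathcal F_n$, and $a(p_j)=a_j$. This is possible because $\mathcal E$ has rank at least three. Then $\mathcal J=(g,a)+z\mathcal E$. Hence $\mathcal N^-$ is the degree $s$ part of the monomial ideal
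$$(zg,\ z^ch,\ z^{c-1}ah,\ \dots,\ za^{c-1}h).$$
The quotient $\mathcal N^+/\mathcal N^-$ is killed by $z$, and it equals
$$W_j=k\,a^ch\ \oplus\ g\,(g,a)^{c-1}\mathcal E|_{p_j}.$$
This gives (a), (b), and the colength in (c).

We have $\mathcal Q=\operatorname{Sym}^c(\mathcal J/\mathcal F_{n-1})\otimes\mathcal O(-e_n)(-Z)$. The bundle $(\mathcal J/\mathcal F_{n-1})(P)$ is obtained from the balanced bundle $\mathcal E_{n-1}$ by $N$ positive elementary modifications in general directions. Each modification raises the degree of a lowest summand by one. So $(\mathcal J/\mathcal F_{n-1})(P)$ is balanced of degree $d_1+\dots+d_{n-1}$, and (c) follows.

For (d), the $n$-th quotients of $\mathcal N^\pm$ have colength at most $cN\rho_n$ in $\mathcal G_n(-Z)$. The $(n-1)$-st quotients have colength at most $N\rho_{n-1}$ in $\mathcal G_{n-1}$. Both $e_n$ and $e_{n-1}$ are at least $C-sN=sN(\rho-1)$. ∎

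**Proposition 4.3.** *Adopt Data 4.1. Choose general vectors $w_j\in W_j$, and let $\mathcal N^0\subset\mathcal N^+$ be generated by $\mathcal N^-$ and the $w_j$. Then, for $i\le n-2$ and all $u$,*
$$h^0\big((\mathcal N(n,Z)/\mathcal M_i)(u)\big)\le h^0\big((\mathcal N^0/\mathcal M_i)(u)\big).$$

*Proof.* Consider a partial flag $\mathcal F'_\bullet$ of type $(d_1,\dots,d_{n-1})$, together with a nonzero map $\mathcal O(\deg Z-d_n)\to\mathcal V/\mathcal F'_{n-1}$. Multiply this map by an equation of $Z$ and by $\operatorname{Sym}^c(\mathcal V/\mathcal F'_{n-1})$, and take the preimage in $\operatorname{Sym}^s\mathcal V$. The resulting bundles form a flat family over an irreducible variety, with general member $\mathcal N(n,Z)$. By semicontinuity, it suffices to obtain $\mathcal N^0$ as a flat limit of members of this family with $\mathcal F_1,\dots,\mathcal F_{n-2}$ fixed. We work in $\operatorname{Sym}\mathcal E$, as before.

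Let $p\in R_N$ define $P$. Let $g\in H^0(\mathcal E(e_{n-1}))$ and $h\in H^0((\mathcal E/g)(e_n))$ define $\mathcal F_{n-1}$ and $\mathcal F_n$. Choose $a\in V\otimes R_{d_{n-1}}$ with value $a_j$ at each $p_j$, and put
$$g_\varepsilon=pg-\varepsilon a,\qquad \widetilde{\mathcal E}=\mathcal E[\varepsilon]/(g_\varepsilon).$$
The section $h$ lifts to a section $b_0$ of $\widetilde{\mathcal E}(e_n)$. Indeed, the kernel of $\mathcal E/pg\to\mathcal E/g$ has finite length, and $H^1(\varepsilon\widetilde{\mathcal E}(e_n))=0$ because $\varepsilon\widetilde{\mathcal E}$ is a quotient of $\mathcal V[\varepsilon]$. For $1\le r\le c$, choose $b_r\in V\otimes R_{e_n+rN}$. The values of these sections at the $p_j$ may be prescribed freely. Put
$$h_\varepsilon=\sum_{r=0}^c\varepsilon^rp^{c-r}b_r .$$
On $\varepsilon=0$, the section $g_\varepsilon$ vanishes only at the points $(p_j,0)$, and these zeros are isolated in $\mathbb P^1\times\mathbb A^1$. So for general $\varepsilon$, the section $g_\varepsilon$ vanishes nowhere and $h_\varepsilon\ne0$. Such a pair defines a member of the family. Let $\mathcal N'\subset\operatorname{Sym}^s\mathcal E$ be the flat limit at $\varepsilon=0$.

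We show that $\mathcal N^0\subset\mathcal N'$. This is clear away from $P$. At $p_j$, use $z=p$ as the parameter, and lift $b_0$ to a local section of $\mathcal E[\varepsilon]$. Use its restriction to $\varepsilon=0$ as the frame element $h$. The multiples of $g_\varepsilon$ show that $\mathcal N'$ contains the multiples of $zg$. For $0\le t\le c$, form the Sylvester forms
$$H_t=z^{c-t}\sum_{r=0}^tg^ra^{t-r}b_r+\sum_{r=t+1}^c\varepsilon^{r-t}z^{c-r}g^tb_r .$$
Since $\varepsilon a\equiv zg$ modulo $g_\varepsilon$, we have $\varepsilon^tH_t\equiv g^th_\varepsilon$. Therefore $\mathcal N'$ contains the multiples of $H_t|_{\varepsilon=0}$ of degree $s$.

For $t<c$, this element is congruent to $z^{c-t}a^th$ modulo $zg$. So $\mathcal N^-\subset\mathcal N'$. For $t=c$, it is
$$a^ch+ga^{c-1}b_1+\dots+g^cb_c .$$
By the description of $W_j$, we may choose the values $b_r(p_j)$ so that its class is a nonzero multiple of $w_j$.

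Thus $\mathcal N^0\subset\mathcal N'$. By Lemma 4.2, the two sheaves have the same rank and degree, so they are equal. ∎

## 5. The Hilbert function of the defining ideal.

For $s=1$, Theorem 1.3 holds because $\mathcal M_{m-1}=\bigoplus\mathcal O(-d_i)$. For $s\ge2$, part (a) is the case $q=0$, $n=m-1$, $Z=0$ of the next result. We use Rado's theorem [14]: if any $t$ of the subspaces $\Omega_1,\dots,\Omega_r$ span a space of dimension at least $t$, then there are linearly independent vectors $\omega_j\in\Omega_j$.

**Theorem 5.1.** *Let $s\ge2$ and $0\le q<n\le m-1$. Let $Z$ be an effective divisor with $\deg Z\le 2s\rho$ and $\deg Z<d_n$. If none of $d_1,\dots,d_{n-1}$ lies in $(u+1,C)$, then*
$$h^0\big((\mathcal N(n,Z)/\mathcal M_q)(u)\big)=\max_{q<i\le n}\{\chi_{q+1}(u)+\dots+\chi_{i-1}(u)+\gamma_i(u)\}.$$

*Proof.* For a sheaf $\mathcal N\supset\mathcal M_q$, abbreviate $H^i((\mathcal N/\mathcal M_q)(u))$ to $H^i[\mathcal N]$, and write $h^i[\mathcal N]$ for its dimension. Let $E_n$ be the right side, and put $\chi'=\chi_{q+1}(u)+\dots+\chi_{n-1}(u)$. Let $\mathcal N=\mathcal N(n,Z)$.

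By (1.5), we need only prove $h^0[\mathcal N]\le E_n$. We use induction on $n$. The case $n=q+1$ is clear. For $n\ge q+2$, we have
$$E_n=\max\{E_{n-1},\ \chi'+\gamma_n(u)\}.$$

If $d_{n-1}\le u+1$, then every element of $B_1,\dots,B_{n-1}$ is at most $u+1$. So $H^1[\mathcal M_{n-1}]=0$ and $h^0[\mathcal N]=\chi'+\gamma_n(u)$. We may therefore assume $d_{n-1}\ge C$.

Put $\mu=\mu^*(q,n)$, computed for $\mathcal N$, and apply Corollary 3.3. If $u<\mu-s$, then $h^0[\mathcal N]=h^0[\mathcal M_{n-1}]=E_{n-1}$. If $u>\mu+s$, then $h^0[\mathcal N]=\chi'+\chi_n(u)\le E_n$. So we may also assume
$$|u-\mu|\le s .$$
Adopt Data 4.1, and write $\mu_\pm(i,j)$ for the mean twists belonging to $\mathcal N^\pm$. Corollary 3.3 applies to both sheaves by Lemma 4.2(d).

*The sheaf $\mathcal N^-$.* Its successive quotients have the same degrees as those of $\mathcal N$, except that the last degree is smaller by $N$. All ranks are less than $\rho$, so
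$$\mu^*_-(q,n)>\mu+N/\rho=\mu+2s\ge u+s.$$
Apply Corollary 3.3(a), and then the induction hypothesis for $\mathcal S=\mathcal N(n-1,P)$. This gives
$$h^0[\mathcal N^-]=h^0[\mathcal S]=E_{n-1}.\tag{5.2}$$

*The sheaf $\mathcal N^+$.* Its successive quotients have the same degrees as those of $\mathcal N$, except that the $(n-1)$-st degree is larger by at least $N$. Hence
$$\mu_+(l,n)<\mu-2s\le u-s\qquad\text{for }q\le l\le n-2.$$
If also $\mu_+(n-1,n)<u-s$, then $H^1[\mathcal N^+]=0$ by Corollary 3.3(b). Otherwise $\mu_+(l,n-1)<u-s$ for all these $l$, and then $H^1[\mathcal N^+_{n-1}]=0$. In both cases,
$$h^1[\mathcal N^+]\le h^1(\mathcal Q(u))=\gamma_n(u)-\chi_n(u).\tag{5.3}$$

*The sheaf $\mathcal N^0$.* Let $\Omega_j\subset H^1[\mathcal N^-]$ be the image of $W_j$ under the connecting map. The flag and the pairs $(p_j,a_j)$ form a general point of an irreducible variety on which the symmetric group acts by permuting the pairs. So the sum of any $t$ of the $\Omega_j$ has a dimension $r(t)$ that depends only on $t$.

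If $r(t+1)=r(t)$, then $\Omega_1+\dots+\Omega_t$ contains every $\Omega_j$. Hence $r(t)\ge\min\{t,r(N)\}$ for all $t$. By Rado's theorem, the images of general vectors $w_j\in W_j$ span a space of dimension $\min\{N,r(N)\}$. There are two cases.

If the images are linearly independent, then $h^0[\mathcal N^0]=h^0[\mathcal N^-]=E_{n-1}$ by (5.2).

If the images span $\sum_j\Omega_j$, then $h^1[\mathcal N^0]=h^1[\mathcal N^+]$. The Euler characteristic of $(\mathcal N^0/\mathcal M_q)(u)$ is $\chi'+\chi_n(u)$. So (5.3) gives $h^0[\mathcal N^0]\le\chi'+\gamma_n(u)$.

In either case $h^0[\mathcal N^0]\le E_n$, and Proposition 4.3 completes the proof. ∎

*Remark.* With $q=0$ and $Z=0$, Theorem 5.1 gives the same formula for the Rees algebra of the module presented by the first $n$ columns of $\varphi$.

## 6. The resolution of $I^s$ and the minimal generators.

Put
$$\beta(u,s)=E(u,s)-2E(u-1,s)+E(u-2,s),$$
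where $E(u,s)$ is read as zero for $u<0$.

**Corollary 6.1.** *Adopt Data 1.1, and assume that each of $d_1,\dots,d_{m-2}$ either equals $1$ or is at least $C$. Then the minimal homogeneous resolution of $I^s$ is*
$$0\to\bigoplus_{u\ge1}R(-sd-u)^{\beta(u,s)}\to R(-sd)^{\rho-\beta(0,s)}\to I^s\to0 .$$

*Proof.* The kernel of the map $R^\rho\to I^s(sd)$ is the free module $\bigoplus_u\mathcal A_{(u,s)}$. Theorem 1.3(a) gives its Hilbert function for all $u\ge0$. So it has $\beta(u,s)$ basis elements of degree $u$. Cancel those of degree zero. ∎

**Theorem 6.2.** *Adopt Data 1.1 with $s\ge2$ and $d_1\ge m^3C$. If $u\ne d_1$, then $\mathcal A$ has exactly $\beta(u,s)$ minimal generators of bidegree $(u,s)$. In bidegree $(d_1,s)$ it has $\beta(d_1,s)-(\rho_1-b)^+$ minimal generators, where*
$$b=\max_{2\le i\le m-1}\{\chi_2(d_1-2)+\dots+\chi_{i-1}(d_1-2)+\gamma_i(d_1-2)\}.$$

*Proof.* We add a subscript to record the $T$-degree. Let $g_1\in\mathcal A_{(d_1,1)}$ be the equation given by the first column of $\varphi$. We first prove that
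$$V\cdot\mathcal A_{(t,s-1)}\subset(x,y)\mathcal A+g_1S\qquad\text{for all }t.$$

Put $\lambda_i=(d_1+\dots+d_i)/(m-i)$. From the ranks and degrees of $\operatorname{Sym}^s\mathcal E_i$ and $\operatorname{Sym}^s\mathcal E_j$, we find
$$\mu_s(i,j)=-s\lambda_i+\frac{\lambda_j-\lambda_i}{f(s)},\qquad f(s)=\frac1s\Big(\prod_{l=m-j}^{m-i-1}\big(1+\tfrac sl\big)-1\Big).$$
The polynomial $f$ has positive coefficients, and $f(s)\le\rho$.

Let $j\ge2$. If $i\ge1$, then $\mu_{s-1}(i,j)-\mu_s(i,j)\ge\lambda_i\ge d_1/m$. If $i=0$, then $f(s)-f(s-1)\ge1/m^2$, so the same difference is at least $d_1/(m^3\rho^2)$. In both cases it is at least $2s$.

Now take a nonzero $F\in\mathcal A_{(t,s-1)}$, and let $j$ be least with $F\in H^0(\mathcal M_{j,s-1}(t))$. If $j=1$, then $F\in g_1S$. If $j\ge2$, then Corollary 3.3(a) gives
$$t\ge\mu^*_{s-1}(0,j)-(s-1)\ge\mu^*_s(0,j)+s+1.$$
By Corollary 3.3(b), $H^1(\mathcal M_{j,s}(t-2))=0$. So all twists of $\mathcal M_{j,s}$ are less than $t$, and $VF\subset R_1\,H^0(\mathcal M_{j,s}(t-1))$. This proves the inclusion.

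It follows that the minimal generators of bidegree $(u,s)$ are counted by the quotient of $\mathcal A_{(u,s)}/R_1\mathcal A_{(u-1,s)}$ by the image of $g_1S$. The first space has dimension $\beta(u,s)$, and the image of $g_1S$ is zero unless $u=d_1$.

Write $\mathcal M=\mathcal M_{m-1}$. The Koszul complex on $x,y$ embeds $\mathcal A_{(d_1,s)}/R_1\mathcal A_{(d_1-1,s)}$ in $H^1(\mathcal M(d_1-2))$. It also identifies $g_1S_{(0,s-1)}$ with $H^1(\mathcal M_1(d_1-2))$. So the dimension of the image of $g_1S$ is the rank of the map
$$H^1(\mathcal M_1(d_1-2))\to H^1(\mathcal M(d_1-2)).$$
By the long exact sequence, and Theorem 5.1 with $q=1$ and $q=0$, this rank is
$$\rho_1-h^0\big((\mathcal M/\mathcal M_1)(d_1-2)\big)+h^0(\mathcal M(d_1-2))=\rho_1-b+(b-\rho_1)^+=(\rho_1-b)^+.\qquad∎$$

*Remark.* The equations themselves are determinants. Form the matrix whose columns are the coefficient vectors of the binary forms $x^iy^{u-i}\delta^\alpha$, for $|\alpha|=s$. Under either hypothesis of Theorem 1.3, its rank is $r=(u+1)\rho-E(u,s)$. Keep $r$ independent rows and append the row of monomials $x^iy^{u-i}T^\alpha$. By Cramer's rule, the maximal minors span $\mathcal A_{(u,s)}$.

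**Example 6.3.** Let $m=4$ and $s=2$, and let the column degrees be $(30a,60a,75a)$ with $a$ large. Then $B_1$ consists of four copies of $30a$, $B_2$ of three copies of $50a$, and $B_3$ of two copies of $30a$. Thus
$$E(u,2)=4(u+1-30a)^++5(u+1-42a)^+.$$
The ideal $I^2$ has ten generators, four syzygies with entries of degree $30a$, and five with entries of degree $42a$. The ideal $\mathcal A$ has exactly five minimal generators of $T$-degree two, all of bidegree $(42a,2)$. They lie well below the threshold $d_{m-2}=60a$ of [12].

**Example 6.4.** Some hypothesis is needed in Theorem 1.3. For $m=3$ and column degrees $(2,2)$, we have $E(0,4)=\max\{0,-10+8\}=0$. However, $\mathcal A_{(0,4)}$ contains the implicit equation of the plane quartic.

## References

1. E. Ballico and Ph. Ellia, *The maximal rank conjecture for nonspecial curves in $\mathbb P^n$*, Math. Z. 196 (1987).
2. L. Busé, *On the equations of the moving curve ideal of a rational algebraic plane curve*, J. Algebra 321 (2009).
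3. T. Cortadellas Benítez and C. D'Andrea, *Minimal generators of the defining ideal of the Rees algebra associated to a rational plane parameterization with $\mu=2$*, arXiv:1301.6286.
4. D. Cox, J. W. Hoffman, and H. Wang, *Syzygies and the Rees algebra*, J. Pure Appl. Algebra 212 (2008).
5. L. Ein, O. Küchle, and R. Lazarsfeld, *Local positivity of ample line bundles*, J. Differential Geom. 42 (1995).
6. R. Hartshorne and A. Hirschowitz, *Droites en position générale dans l'espace projectif*, Lecture Notes in Math. 961, Springer, 1982.
7. A. Hirschowitz, *Sur la postulation générique des courbes rationnelles*, Acta Math. 146 (1981).
8. J. Hong, A. Simis, and W. V. Vasconcelos, *On the homology of two-dimensional elimination*, J. Symbolic Comput. 43 (2008).
9. A. Kustin, C. Polini, and B. Ulrich, *Rational normal scrolls and the defining equations of Rees algebras*, arXiv:0812.4963.
10. A. Kustin, C. Polini, and B. Ulrich, *The bi-graded structure of symmetric algebras with applications to Rees rings*, arXiv:1301.7106.
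11. B. Lehmann, E. Riedl, and S. Tanimoto, *Non-free curves on Fano varieties*, arXiv:2304.05438, Section 3.
12. J. Madsen, *Equations of Rees algebras of ideals in two variables*, arXiv:1511.04073.
13. A. Patel, E. Riedl, and D. Tseng, *Moduli of linear slices of high degree smooth hypersurfaces*, arXiv:2005.03689, Section 3.
14. R. Rado, *A theorem on independence relations*, Quart. J. Math. Oxford 13 (1942).
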